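\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\BLpt}{{\rm BL$\forall$}}
\newcommand{\mBLpt}{{\rm mBL$\forall$}}
\newcommand{\ScBL}{{\rm S5(BL)}}
\newcommand{\MBL}{\mathbb{MBL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Monadic BL-algebras and H\'ajek's calculus S5(BL):\\ a short proof of the algebraization theorem and its exact scope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article we give a short proof of the theorem of Casta\~no, Cimadamore, D\'iaz Varela and Rueda that monadic BL-algebras are the equivalent algebraic semantics of H\'ajek's calculus \ScBL, and hence of the same calculus in predicate notation. Both directions follow from one pair of adjunctions, with no use of Kripke models or representation theorems. We also show that the Kripke completeness theorem quoted in the original proof is false. In particular, the result does not extend to the logic of all one-variable consequences of basic predicate logic, whose equivalent algebraic semantics is a proper subvariety of monadic BL-algebras.
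\end{abstract}

\section{Introduction}

Basic logic BL and its predicate version \BLpt\ are due to H\'ajek \cite{H98}. He also considered a modal logic whose two modalities imitate quantification over a single variable, and in \cite{H10} he proposed for it a Hilbert calculus, which we denote by \ScBL. Later Casta\~no, Cimadamore, D\'iaz Varela and Rueda defined the variety $\MBL$ of monadic BL-algebras. Their main result \cite[Theorem 4.4]{CCDR17} says that $\MBL$ is the equivalent algebraic semantics of \ScBL\ and, they add in parentheses, of the monadic logic \mBLpt.

Their proof goes through Kripke models. They derive a list of thirty-two arithmetical properties, characterize the possible ranges of the quantifiers, and deduce that every safe Kripke model yields a monadic BL-algebra. They then invoke the strong completeness of \ScBL\ with respect to these models, quoting \cite[Theorem 2]{H10}. The same authors afterwards proved Kripke completeness for the \L ukasiewicz and G\"odel versions of the calculus \cite{CCDR21}, and in \cite{CCDR20} they describe $\MBL$ as a candidate for the algebraic semantics of the logic of Kripke models over BL-chains. Wang, Wu, He and She \cite{WWHS} treat the analogous questions for MTL. Cintula, Metcalfe and Tokuda \cite{CMT} axiomatize the one-variable fragments of logics based on varieties with the superamalgamation property.

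Our proof uses the classical Lindenbaum--Tarski method. The closest earlier argument is at the end of \cite[Section 4]{CCDR17}, where that method is applied to a second calculus, whose axioms transcribe the identities of $\MBL$. There the equivalence of the two calculi depends on the main theorem. We work with H\'ajek's own axioms, and reduce both soundness and completeness to the fact that the quantifiers are the two adjoints of the inclusion of the closed elements. This view of quantifiers is not new: it goes back to the relatively complete subalgebras of Halmos \cite{Halmos}, and appears in \cite[Section 3]{CCDR17} and \cite[Section 3]{CMT}. The simplification comes from obtaining the adjunctions first, directly from the axioms. One short lemma then replaces all the ingredients listed above.

The name \mBLpt\ can be read in two ways. If it denotes \ScBL\ rewritten with predicates and quantifiers, our proof covers it without change. If it denotes the logic of all \BLpt-consequences between one-variable formulas, with further variables allowed inside derivations, we do not prove the parenthetical claim, because it is false. The two readings are identified in \cite{CCDR17}, and we know of no earlier example that separates them.

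Section 2 contains the lemma and Section 3 the proof of the theorem. Section 4, which that proof does not need, gives the counterexample and the correct statement for the second reading.

In Sections 2 and 3 we take for granted only the following facts about propositional basic logic \cite[Chapter 2]{H98}. Throughout, $*$ binds more tightly than $\to$.
\begin{enumerate}[(B1)]
\item A BL-algebra is a bounded lattice and a commutative monoid with unit $1$, in which $a*b\le c$ if and only if $a\le b\to c$. In particular, $a\le b$ if and only if $a\to b=1$. Moreover,
\[a\wedge b=a*(a\to b),\qquad a\vee b=((a\to b)\to b)\wedge((b\to a)\to a),\]
and every axiom of BL takes the value $1$.
\item Let $T$ be a set of propositional formulas that contains the axioms of BL and is closed under modus ponens. Identify $\varphi$ and $\psi$ when $\varphi\to\psi$ and $\psi\to\varphi$ belong to $T$. The classes $[\varphi]$ form a BL-algebra under the operations induced by the connectives. In it, $[\varphi]=1$ if and only if $\varphi\in T$.
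\end{enumerate}

\section{Monadic BL-algebras: definition and adjunctions}

We begin with the definition from \cite{CCDR17}, and then prove the only algebraic fact we need.

\begin{dfn}
A \emph{monadic BL-algebra} is a BL-algebra with two further unary operations $\forall$ and $\exists$ subject to the identities
\begin{enumerate}[(M1)]
\item $\forall x\to x\approx 1$,
\item $\forall(x\to\forall y)\approx\exists x\to\forall y$,
\item $\forall(\forall x\to y)\approx\forall x\to\forall y$,
\item $\forall(\exists x\vee y)\approx\exists x\vee\forall y$,
\item $\exists(x*x)\approx\exists x*\exists x$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:adj}
Let $\mathbf A\in\MBL$ and $C=\{c\in A:\forall c=c\}$. Then $C$ is the universe of a BL-subalgebra that contains all the values of $\forall$ and $\exists$. For $a\in A$ and $c\in C$,
\begin{equation}\label{eq:adj}
c\le a\iff c\le\forall a,\qquad\qquad a\le c\iff\exists a\le c.
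\end{equation}
\end{lem}

\begin{proof}
By (M1), $\forall 0=0$, and by (M3), $\forall 1=\forall(\forall 1\to 1)=\forall 1\to\forall 1=1$. In view of (M1), it follows that $z=1$ if and only if $\forall z=1$. Apply this to $z=\forall b\to a$ and to $z=a\to\forall b$. By (M3) and (M2), we obtain \eqref{eq:adj} for every $c$ of the form $\forall b$, hence for every $c\in C$. The case $a=c=\forall b$ gives $\forall b\in C$, and (M4) with $y=0$ gives $\exists b\in C$.

Let $c,d\in C$. By (M3), $\forall(c\to z)=c\to\forall z$ for all $z$, so $c\to d\in C$. From $d\le c\to c*d$ and \eqref{eq:adj} we get $d\le c\to\forall(c*d)$. Thus $c*d\le\forall(c*d)$, and $c*d\in C$. By (B1), $C$ is also closed under $\wedge$ and $\vee$.
\end{proof}

\section{Algebraization of H\'ajek's modal calculus}

In this section we prove the main theorem. Formulas are built from propositional variables with the connectives of BL and the unary connectives $\square$ and $\lozenge$, which an algebra interprets as $\forall$ and $\exists$. Call a formula \emph{closed} if it is a propositional combination of formulas of the forms $\square\varphi$ and $\lozenge\varphi$. Write $\varphi\equiv\psi$ for $(\varphi\to\psi)\wedge(\psi\to\varphi)$. The axioms of \ScBL\ are all instances of the axioms of BL and, for arbitrary $\varphi$ and closed $\nu$,
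\[
\begin{array}{ll@{\qquad\quad}ll}
(\square1)&\square\varphi\to\varphi,&(\lozenge1)&\varphi\to\lozenge\varphi,\\[3pt]
(\square2)&\square(\nu\to\varphi)\to(\nu\to\square\varphi),&(\lozenge2)&\square(\varphi\to\nu)\to(\lozenge\varphi\to\nu),\\[3pt]
(\square3)&\square(\nu\vee\varphi)\to(\nu\vee\square\varphi),&(\lozenge3)&\lozenge(\varphi*\varphi)\equiv\lozenge\varphi*\lozenge\varphi.
\end{array}
\]
The rules are modus ponens and necessitation, which infers $\square\varphi$ from $\varphi$. Derivability is denoted by $\vdash$.

\begin{thm}\label{thm:main}
The calculus \ScBL\ is algebraizable in the sense of Blok and Pigozzi \cite{BP}, and $\MBL$ is its equivalent algebraic semantics. Explicitly, for every set of formulas $\Gamma\cup\{\varphi,\psi\}$:
\begin{enumerate}[\rm(i)]
\item $\Gamma\vdash\varphi$ if and only if $\{\gamma\approx1:\gamma\in\Gamma\}\models_{\MBL}\varphi\approx1$;
\item the equations $\varphi\approx\psi$ and $(\varphi\equiv\psi)\approx1$ entail each other in $\MBL$.
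\end{enumerate}
\end{thm}

\begin{proof}
Condition (ii) is immediate from (B1). We prove the two directions of (i).

\emph{Soundness.} Fix a valuation in some $\mathbf A\in\MBL$. By Lemma \ref{lem:adj}, a closed formula takes a value $c\in C$. The second equivalence in \eqref{eq:adj} gives $a\le\exists a$ for all $a$, which is $(\lozenge1)$. It also gives $\exists c\le c$, so $c=\forall c=\exists c$. Hence $(\lozenge2)$, $(\square2)$ and $(\square3)$ take the value $1$ by (M2), (M3) and (M4). So do $(\square1)$ and $(\lozenge3)$, by (M1) and (M5). Both rules preserve the value $1$, since $1\to a=a$ and $\forall1=1$.

\emph{Completeness.} Apply (B2) to $T=\{\alpha:\Gamma\vdash\alpha\}$, treating the formulas that begin with $\square$ or $\lozenge$ as additional propositional variables. We obtain a BL-algebra $\mathbf A_\Gamma$ in which $[\alpha]\le[\beta]$ means $\Gamma\vdash\alpha\to\beta$. For closed $\nu$,
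\begin{equation}\label{eq:syn}
[\nu]\le[\alpha]\iff[\nu]\le[\square\alpha],\qquad\qquad
[\alpha]\le[\nu]\iff[\lozenge\alpha]\le[\nu].
\end{equation}
Indeed, from left to right use necessitation and then $(\square2)$ or $(\lozenge2)$. From right to left use $(\square1)$ or $(\lozenge1)$.

If $[\alpha]\le[\beta]$, then $[\square\alpha]\le[\beta]$ and $[\alpha]\le[\lozenge\beta]$, so \eqref{eq:syn} yields $[\square\alpha]\le[\square\beta]$ and $[\lozenge\alpha]\le[\lozenge\beta]$. Therefore $\forall[\alpha]:=[\square\alpha]$ and $\exists[\alpha]:=[\lozenge\alpha]$ are well defined. They satisfy (M1) and (M5), by $(\square1)$ and $(\lozenge3)$. Each remaining identity asserts that $[\square\sigma]=[\tau]$, with $\sigma$ and $\tau$ as in the table.
\[
\begin{array}{c|c|c|c|c}
&\sigma&\tau&[\square\sigma]\le[\tau]\text{ by}&[\tau]\le[\sigma]\text{ by}\\ \hline
\text{(M2)}&\alpha\to\square\beta&\lozenge\alpha\to\square\beta&(\lozenge2)&(\lozenge1)\\
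\text{(M3)}&\square\alpha\to\beta&\square\alpha\to\square\beta&(\square2)&(\square1)\\
\text{(M4)}&\lozenge\alpha\vee\beta&\lozenge\alpha\vee\square\beta&(\square3)&(\square1)
\end{array}
\]
In each row $\tau$ is closed, so \eqref{eq:syn} turns $[\tau]\le[\sigma]$ into $[\tau]\le[\square\sigma]$. Thus $\mathbf A_\Gamma\in\MBL$. The valuation $\alpha\mapsto[\alpha]$ sends every member of $\Gamma$ to $1$, and it sends $\varphi$ to $1$ only if $\Gamma\vdash\varphi$.
\end{proof}

Let $\varphi^\circ$ be the result of replacing $p_i$, $\square$ and $\lozenge$ in $\varphi$ by $P_i(x)$, $(\forall x)$ and $(\exists x)$. This is a bijection onto the formulas with unary predicates and the single variable $x$. So Theorem \ref{thm:main} holds equally for \mBLpt, understood as the calculus with the translated axioms and rules. It also passes to axiomatic extensions.

\begin{cor}\label{cor:ext}
Let $\Sigma$ be a set of formulas closed under substitution. The equivalent algebraic semantics of the extension of \ScBL\ by the axioms $\Sigma$ is the subvariety of $\MBL$ defined by $\{\sigma\approx1:\sigma\in\Sigma\}$.
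\end{cor}

\begin{proof}
Soundness is clear. For completeness, note that every valuation in $\mathbf A_{\Gamma\cup\Sigma}$ is a substitution followed by $\alpha\mapsto[\alpha]$. Hence this algebra lies in the subvariety.
\end{proof}

\section{The one-variable fragment of basic predicate logic}

We now turn to the second reading of \mBLpt. Write $\Gamma\Vdash\varphi$ if $\varphi^\circ$ is derivable from $\Gamma^\circ$ in the full calculus \BLpt. We will show that $\Vdash$ is strictly stronger than $\vdash$.

A \emph{Kripke model} consists of a nonempty set $X$, a BL-chain $\mathbf L$, and a value $e(p,x)\in L$ for each propositional variable $p$ and each $x\in X$. The connectives of BL are evaluated pointwise, and
\[e(\square\varphi,x)=\inf_{y\in X}e(\varphi,y),\qquad e(\lozenge\varphi,x)=\sup_{y\in X}e(\varphi,y).\]
The model is \emph{safe} if all these infima and suprema exist. A formula is \emph{true} in it if its value is $1$ at every point. Correspondingly, a \emph{functional algebra} is a subalgebra of $\mathbf L^X$ that contains, for each of its members $f$, the constant maps $\forall f:=\inf f$ and $\exists f:=\sup f$, which are required to exist. Valuations in functional algebras thus amount to safe Kripke models.

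We use three results on \BLpt\ from \cite[Sections 5.1 and 5.2]{H98}, stated for one-variable formulas.
\begin{enumerate}[(P1)]
\item Completeness of \BLpt: $\Gamma\Vdash\varphi$ if and only if $\varphi$ is true in every safe Kripke model in which all members of $\Gamma$ are true.
\item The axioms and rules of \ScBL\ translate into theorems and rules of \BLpt. Hence $\Gamma\vdash\varphi$ implies $\Gamma\Vdash\varphi$.
\item Deduction theorem: if $\nu$ and $\mu$ are closed and $\nu\Vdash\mu$, then $\Vdash\nu^n\to\mu$ for some $n\ge1$.
\end{enumerate}

The formula that separates the two logics is
\[\theta:=(q\to\square p)\ \vee\ \bigl((q\to q*\lozenge p)\to\lozenge(p\to p*\lozenge p)\bigr).\]

\begin{lem}\label{lem:valid}
The formula $\theta$ is true in every safe Kripke model.
\end{lem}

\begin{proof}
Fix a point $x$, let $b=e(q,x)$, and let $u$ be the constant value of $\lozenge p$. If $b\le e(p,y)$ for all $y$, the first disjunct has value $1$ at $x$. Otherwise, as $\mathbf L$ is a chain, $a:=e(p,y)<b$ for some $y$. By (B1), $a=z*b$ with $z=b\to a$, and so
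\[a*(b\to b*u)=z*b*(b\to b*u)\le z*b*u=a*u.\]
Therefore $b\to b*u\le a\to a*u\le e(\lozenge(p\to p*\lozenge p),x)$, and the second disjunct has value $1$ at $x$.
\end{proof}

\begin{example}\label{ex}
We build a monadic BL-algebra in which $\theta$ fails. Let $\mathbf L$ be the chain
\[0<w<\dots<u^3<u^2<u<u^0=1,\]
and put $U=\{u^n:n\ge0\}$. Set $u^m*u^n=u^{m+n}$, and let every other product be the minimum of its factors. The residuum is given by
\[
s\to t=\begin{cases}
1&\text{if }s\le t,\\
u^{n-m}&\text{if }s=u^m>u^n=t,\\
t&\text{if }s>t\text{ and }t\in\{0,w\}.
\end{cases}
\]
In each case $s*(s\to t)=s\wedge t$, so $\mathbf L$ is a BL-chain.

Let $A$ consist of the zero sequence and of all sequences $f=(f_0,f_1,\dots)$ with $f_0\in L\setminus\{0\}$ and $f_n\in U$ for $n\ge1$. Both $L\setminus\{0\}$ and $U$ are closed under the binary operations, and $f\to0=0$ for every nonzero $f\in A$. Hence $\mathbf A$ is a BL-subalgebra of $\mathbf L^{\mathbb N}$. The constant sequences in $A$ form a subalgebra $\mathbf C$, whose universe we identify with $U\cup\{0\}$. The constant sequence $w$ is \emph{not} in $A$.

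Every nonempty subset of $L$ has a greatest element, so we may define
\[\forall f=\max\{c\in C:c\le f\},\qquad \exists f=\max_n f_n.\]
Here $\exists f\in C$, because $f_1\in U$ whenever $f\ne0$. These operations clearly satisfy \eqref{eq:adj} and (M1). They satisfy (M5) because squaring is monotone. For the other identities we argue as in \cite[Theorem 3.1]{CCDR17}. If $c,d\in C$ and $f\in A$, then
\begin{gather*}
d\le f\to c\iff f\le d\to c\iff\exists f\le d\to c\iff d\le\exists f\to c,\\
d\le c\to f\iff d*c\le f\iff d*c\le\forall f\iff d\le c\to\forall f,\\
d\le c\vee f\iff(d\le c\text{ or }d\le f)\iff d\le c\vee\forall f.
\end{gather*}
The last line holds because $c$ and $d$ are constant and $\mathbf L$ is a chain. Taking the greatest $d$ in each line gives (M2), (M3) and (M4). Thus $\mathbf A\in\MBL$.

Now send $p$ to $a=(u,u^2,u^3,\dots)$ and $q$ to $b=(w,1,1,\dots)$. Then
\[\forall a=0,\qquad\exists a=u,\qquad a\to a*u=u,\qquad b\to b*u=(1,u,u,\dots).\]
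So the value of $\theta$ is
\[(b\to0)\vee\bigl((1,u,u,\dots)\to u\bigr)=(u,1,1,\dots)\ne1.\]
\end{example}

We can now state what is true of the one-variable fragment.

\begin{thm}\label{thm:fragment}
We have $\Vdash\theta$ but $\nvdash\theta$. The equivalent algebraic semantics of $\Vdash$ is the variety generated by the functional algebras, which is a proper subvariety of $\MBL$.
\end{thm}

\begin{proof}
Lemma \ref{lem:valid} and (P1) give $\Vdash\theta$. Example \ref{ex} and Theorem \ref{thm:main} give $\nvdash\theta$.

Let $\Sigma=\{\sigma:{}\Vdash\sigma\}$. By (P1), $\sigma\in\Sigma$ if and only if $\sigma\approx1$ holds in every functional algebra. In particular, $\Sigma$ is closed under substitution. We claim that $\Gamma\Vdash\varphi$ if and only if $\Gamma\cup\Sigma\vdash\varphi$. The implication from right to left follows from (P2). If $\Gamma\Vdash\varphi$, let $\gamma$ be the product of the finitely many premises used, with $\gamma=1$ if there are none. Then $\square\gamma\Vdash\square\varphi$, so by (P3) some formula $(\square\gamma)^n\to\square\varphi$ belongs to $\Sigma$. Since $\Gamma\vdash(\square\gamma)^n$, we get $\Gamma\cup\Sigma\vdash\varphi$.

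By Corollary \ref{cor:ext}, the equivalent algebraic semantics of $\Vdash$ is a subvariety $\mathbb V$ of $\MBL$, and $\mathbb V$ satisfies $\sigma\approx1$ exactly when $\sigma\in\Sigma$. Over BL-algebras with additional operations, every identity is equivalent to one of the form $\sigma\approx1$. Hence $\mathbb V$ satisfies the same identities as the class of functional algebras, and is generated by it. Finally, $\theta\in\Sigma$, so the algebra of Example \ref{ex} is not in $\mathbb V$.
\end{proof}

\begin{cor}
The calculus \ScBL\ is not complete with respect to safe Kripke models, even for the empty set of premises.
\end{cor}

This refutes the completeness theorem in the form quoted from \cite{H10} in \cite[Theorem 4.1]{CCDR17}, together with its restatement in \cite[Theorem 4.3]{CCDR17}. Theorem \ref{thm:fragment} also refutes \cite[Corollary 4.6]{CCDR17}, according to which the functional algebras generate $\MBL$. The \L ukasiewicz and G\"odel cases in \cite{CCDR21} are not affected, since our example is neither an MV-algebra nor a G\"odel algebra.

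\subsection*{Conclusions and further work}

The algebraization of \ScBL\ by $\MBL$ is an elementary consequence of the adjunctions \eqref{eq:adj} and \eqref{eq:syn}. It survives the failure of the Kripke completeness theorem from which it was first derived, and so does the algebraization of the axiomatic extensions of \ScBL\ by subvarieties of $\MBL$.

For the one-variable fragment of \BLpt, Theorem \ref{thm:fragment} identifies the right variety but gives no explicit equational basis. Any basis must imply $\theta\approx1$ in addition to (M1)--(M5). We leave open whether there is a finite one.

\end{document}
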